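\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\oG}{\overline{G}}

\begin{document}

\title[Groups with regular prime graphs]{The classification of finite groups with a non-complete regular prime graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

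\subjclass[2020]{Primary 20C15; Secondary 05C25}
\keywords{character degree; prime graph; regular graph; direct product}

\begin{abstract}
The prime graph $\Delta(G)$ of a finite group $G$ has as vertices the primes dividing some irreducible character degree of $G$, and two primes are joined when their product divides such a degree. We determine all finite groups for which $\Delta(G)$ is regular and not complete. Apart from $\SL_2(4)\times A$ and $\SL_2(8)\times A$ with $A$ abelian, they are exactly the direct products of solvable groups whose prime graphs consist of two isolated vertices and are pairwise disjoint. In particular, Tong-Viet's conjecture on regular prime graphs holds for every valency.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, write $\Irr(G)$ for the set of its irreducible complex characters, $\cd(G)$ for the set of their degrees, and $\rho(G)$ for the set of primes dividing at least one of these degrees. The \emph{prime graph} $\Delta(G)$ has vertex set $\rho(G)$, and distinct primes $p,q$ are adjacent when $pq$ divides a member of $\cd(G)$. Background on this graph can be found in the survey \cite{Lewis08}.

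We are concerned with the groups whose prime graph is regular. Tong-Viet \cite{TV} found the $k$-regular prime graphs for $k\le 3$; his main theorem states that $K_4$ is the only cubic one. For every even $k$ he also realized the $k$-regular graph on $k+2$ vertices, known as the \emph{cocktail party graph}. Combined with his results for $k\le3$, the conjecture that closes his paper reads as follows.

\begin{conjecture}[Tong-Viet]
Suppose that $\Delta(G)$ is $k$-regular with $k\ge2$. Then either $\Delta(G)$ is complete, or $k$ is even, $|\rho(G)|=k+2$ and $G$ is solvable.
\end{conjecture}

Morresi Zuccari \cite{MZ} proved this for solvable groups, and obtained a direct decomposition of $G$ in the non-complete case under the extra hypothesis that $G$ has no nonabelian normal Sylow subgroup. For nonsolvable groups there have been several partial results. Sayanjali, Akhlaghi and Khosravi \cite{SAK} showed that a connected regular prime graph of odd order is complete. Kasyoki and Oleche \cite{KO} treated $k=4$, and Guo, Liu and Lu \cite{GLL} treated $k=5$ up to one undecided graph. Ebrahimi, Khatami and Mirzaei \cite{EKM} dealt with regular graphs whose eigenvalues are at least $-2$.

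We prove the conjecture in full, and we identify the groups as well as the graphs.

\begin{theoremA}
Let $G$ be a finite group such that $\Delta(G)$ is not complete. Then $\Delta(G)$ is regular if and only if one of the following holds.
\begin{enumerate}
\item[$(1)$] $G=G_1\times\dots\times G_m$ with $m\ge1$, where each $\Delta(G_i)$ consists of two isolated vertices and the sets $\rho(G_i)$ are pairwise disjoint. In this case $G$ is solvable and $\Delta(G)$ is the cocktail party graph on $2m$ vertices.
\item[$(2)$] $G\cong\SL_2(4)\times A$ or $G\cong\SL_2(8)\times A$, where $A$ is abelian. In this case $\Delta(G)$ consists of three isolated vertices.
\end{enumerate}
In particular, Tong-Viet's conjecture is true.
\end{theoremA}

The factors $G_i$ in (1) are described by Lewis's classification of solvable groups with a disconnected prime graph \cite{Lewis01}. No such description can be expected in the complete case, since $\Delta(X\times X)$ is complete for every group $X$.

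Theorem~A is deduced from two results with hypotheses weaker than regularity.

\begin{theoremB}
Let $G$ be a solvable group. Suppose that $\rho(G)$ is the disjoint union of $m\ge1$ pairs $\pi_1,\dots,\pi_m$, each consisting of two non-adjacent primes. Then $G=G_1\times\dots\times G_m$ with $\rho(G_i)=\pi_i$.
\end{theoremB}

The case of a square is due to Lewis and Meng \cite{LM}, and we use it in the proof. Theorem~B recovers the results of \cite{MZ} mentioned above and removes the hypothesis on Sylow subgroups. It also settles the case of equality in a bound from \cite{ACDKP}; see Section~\ref{sec5}.

A vertex is called \emph{complete} if it is adjacent to all other vertices.

\begin{theoremC}
Let $G$ be a nonsolvable group with solvable radical $R$. If $\Delta(G)$ has no complete vertex, then $G/R$ is almost simple, with socle $\mathrm{J}_1$ or $\PSL_2(z)$ for some prime power $z\ge4$.
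\end{theoremC}

Our methods owe much to \cite{ACDKP,ACDPS}; in particular, Lemmas~\ref{witness} and \ref{centralize} adapt reductions made there. Counting primitive prime divisors in semilinear groups goes back to P\'alfy \cite{Palfy2}. A reduction in the spirit of Theorem~C, for graphs with a cut-vertex, appears in \cite{DPSS}. The nonsolvable case depends on the classification of finite simple groups, notably through \cite{GLPST} and \cite{White09}.

Section~\ref{sec2} collects preliminary results. Theorem~B is proved in Section~\ref{sec3}, and Theorems~C and A in Section~\ref{sec4}. Section~\ref{sec5} contains examples.

All groups are finite. We write $\pi(n)$ for the set of primes dividing $n$, and $\pi(X)$ for $\pi(|X|)$. The number of Sylow $t$-subgroups of $X$ is $n_t(X)$, the stabilizer in $X$ of an object $\lambda$ is $X_\lambda$, and $X^\infty$ is the last term of the derived series. The complement of $\Delta(G)$ is $\oD(G)$. We write $p\sim q$ for adjacency in $\Delta(G)$; a \emph{non-neighbor} of $p$ is a vertex $q\ne p$ with $p\nsim q$. Clifford theory, Gallagher's theorem, character triples \cite{Isaacs} and coprime action are used freely.

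\section{Prime graphs of groups}\label{sec2}

By the Ito--Michler theorem, $p\notin\rho(G)$ if and only if $G$ has an abelian normal Sylow $p$-subgroup. The prime graph of a normal subgroup or a quotient of $G$ is a subgraph of $\Delta(G)$. We first record the known facts on prime graphs that we need.

\begin{lemma}\label{known}
Let $G$ be a group.
\begin{enumerate}
\item[$(1)$] If $G$ is solvable, then $\oD(G)$ is bipartite.
\item[$(2)$] Theorem~B holds for $m=2$.
\item[$(3)$] If $\pi$ is a set of three pairwise non-adjacent vertices, then $O^{\pi'}(G)$ is the direct product of an abelian group and a group $\SL_2(z)$ or $\PSL_2(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) are contained in \cite[Theorem~A]{ACDKP} and \cite[Theorem~A]{ACDPS}. In (2), the graph is a spanning subgraph of a square. It has no three independent vertices by (1), it is not a union of two disjoint edges by \cite{Palfy2}, and it is not a path by \cite{Zhang}. So it is a square, and the main theorem of \cite{LM} gives the decomposition.
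\end{proof}

\begin{lemma}[White \cite{White09}]\label{simple}
Let $S$ be a nonabelian simple group, not isomorphic to $\mathrm J_1$ or to any $\PSL_2(z)$. Then one of the following holds.
\begin{enumerate}
\item[$(1)$] $\Delta(S)$ is complete.
\item[$(2)$] $S$ is $\mathrm M_{23}$, or $\PSL_3(z)$ or $\PSU_3(z)$ with $z$ odd, and $2$ is a complete vertex of $\Delta(S)$.
\item[$(3)$] $S$ is $\mathrm M_{11}$, $\mathrm A_8$ or $\PSL_3(4)$, and $5$ is a complete vertex of $\Delta(S)$. The set of non-neighbors of $2$ is $\{3\}$, $\{3\}$ or $\{3,7\}$, respectively.
\item[$(4)$] $S$ is $\PSL_3(2^a)$ with $a\ge3$, $\PSU_3(2^a)$ with $a\ge2$, or $\Sz(2^a)$. Every prime divisor of $c$ is a complete vertex of $\Delta(S)$, where $c=4^a+2^a+1$, $4^a-2^a+1$ or $2^a-1$, respectively.
\end{enumerate}
\end{lemma}

For $z=2^a\ge4$ we have $\cd(\SL_2(z))=\{1,z,z\pm1\}$. For odd $z>5$ we have $\cd(\SL_2(z))=\{1,z,z\pm1,(z\pm1)/2\}$, and both $z+1$ and $z-1$ occur for faithful as well as for unfaithful characters. The subgroups of $\PSL_2(z)$ are given by Dickson's list \cite[II.8.27]{Huppert}.

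\begin{lemma}[{\cite[Propositions 2.7, 2.8, 2.10]{DKP}}]\label{almost}
Let $X$ be a group.
\begin{enumerate}
\item[$(1)$] Let $X$ be almost simple with socle $S$. If $s\in\pi(X)-\pi(S)$ has a non-neighbor $t$ in $\Delta(X)$, then $S$ is of Lie type in characteristic $t$.
\item[$(2)$] Let $X$ be almost simple with socle $S\cong\PSL_2(z)$, $z>5$. Then each prime divisor of $|X:S|$ is adjacent in $\Delta(X)$ to every other prime in $\pi(z^2-1)$.
\item[$(3)$] Let $M$ be a nonabelian minimal normal subgroup of $X$ and let $C=C_X(M)$. For each prime $s$ dividing $|X:C|$ there is $\theta\in\Irr(M)$ such that $s\mid\chi(1)$ for all $\chi\in\Irr(X|\theta)$. If $M$ is not simple, then $\Delta(X/C)$ is complete.
\end{enumerate}
\end{lemma}

In (1) the group $S$ has a field automorphism of order $s$, so it is not one of the small groups that are of Lie type in two characteristics.

For a prime $p$, let $D_p=D_p(G)$ be the derived subgroup of $O^{p'}(G)$. For $N\unlhd G$ we have $D_p(G/N)=D_pN/N$, and $p\in\rho(G/N)$ if and only if $D_p\not\le N$.

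\begin{lemma}\label{witness}
Suppose that $A=D_p(G)$ is an abelian minimal normal subgroup of $G$. Then $G=B\rtimes H$, where either
\begin{enumerate}
\item[\rm(a)] $B$ is a Sylow $p$-subgroup of $G$ and $A=B'\le Z(B)$, or
\item[\rm(b)] $B=A$ is a $p'$-group, and $H$ has an abelian normal Sylow $p$-subgroup $P$ with $C_A(P)=1$.
\end{enumerate}
Let $1\ne\lambda\in\Irr(A)$. Every character in $\Irr(G|\lambda)$ has degree divisible by $p$. For each $\beta\in\Irr(H_\lambda)$, one of these degrees is divisible by $|H:H_\lambda|\beta(1)$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$, so that $PA/A$ is abelian and normal in $G/A$. If $A$ is a $p$-group, then (a) holds with $B=P$. Every $\theta\in\Irr(P|\lambda)$ is then nonlinear, and $H_\theta\le H_\lambda$ since $A$ is central in $P$. By \cite[Theorem~13.28]{Isaacs} we can choose $\theta$ with $H_\theta=H_\lambda$, and $\theta$ extends to $PH_\lambda$ by coprimality. So $\theta(1)|H:H_\lambda|\beta(1)$ is the degree of a character in $\Irr(G|\lambda)$.

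Otherwise $P$ is abelian and not normal. Then $C_A(P)$ is a normal subgroup of $G$ properly contained in $A$, so it is trivial. The Frattini argument gives (b) with $H=N_G(P)$. Here $p$ divides $|H:H_\lambda|$, and $\lambda$ extends to $AH_\lambda$.
\end{proof}

We will repeatedly use the following consequence of the Ito--Michler theorem. If a prime $t$ divides none of the numbers $|H:H_\lambda|\beta(1)$ with $\beta\in\Irr(H_\lambda)$, then $H_\lambda$ contains a Sylow $t$-subgroup of $H$ as an abelian normal subgroup.

Let $K$ act faithfully on an elementary abelian group $W$ of order $r^n$. As in \cite{ACDPS}, the pair $(K,W)$ \emph{satisfies $\NN_t$} if $t$ divides $|K|$ and, for every $1\ne w\in W$, the stabilizer $K_w$ contains a Sylow $t$-subgroup of $K$ as a normal subgroup. This property passes to normal subgroups of order divisible by $t$. We write $\Gamma(r^n)$ for the semilinear group of the field of order $r^n$.

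\begin{lemma}\label{Nt}
Suppose that $(K,W)$ satisfies $\NN_t$, and let $T$ be a Sylow $t$-subgroup of $K$.
\begin{enumerate}
\item[$(1)$] $n_t(K)=(|W|-1)/(|C_W(T)|-1)$. This number is congruent to $1$ modulo $r$, exceeds $r^{n/2}$, and divides the length of every orbit on $W-\{1\}$.
\item[$(2)$] $W$ is irreducible. If $K$ is perfect, then $W$ is primitive.
\item[$(3)$] If $t=2$, then $r=2$.
\item[$(4)$] If $K$ is solvable, then either $K\le\Gamma(r^n)$, or $t=3$ and $|W|=9$.
\item[$(5)$] If $K$ is nonsolvable and $t\neq r$, then the solvable radical of $K$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $w\ne1$ is fixed by exactly one Sylow $t$-subgroup, and $K_w$ normalizes it. If $|C_W(T)|=r^b$, then $b<n$, and counting gives $b\mid n$ and $n_t(K)=1+r^b+\dots+r^{n-b}$. This proves (1). The same count applies to any nontrivial submodule, and the expansion of $n_t(K)$ in base $r$ determines the order of that submodule. So $W$ is irreducible.

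Suppose that $K$ is perfect and permutes $m>1$ direct factors of $W$, each of order $v$. Then $m\ge5$, and $v\ge3$ by irreducibility. Some orbit on $W-\{1\}$ has length less than $mv\le v^{m/2}=r^{n/2}$, contrary to (1).

If $t=2$ and $r$ is odd, an involution $x\in K$ inverts some $w\ne1$. Then $x$ normalizes the Sylow $2$-subgroup of $K$ fixing $w$, so it lies in that subgroup, a contradiction.

For (4) see \cite[Lemma~3.6]{CDPS} and \cite[Corollary~10]{Casolo}. Part (5) is \cite[Proposition~3.2]{ACDPS}.
\end{proof}

\begin{lemma}[{\cite[Theorem~1]{GLPST}}]\label{exceptional}
Let $L\le\mathrm{GL}_n(r)$ be irreducible and primitive, of order divisible by the prime $r$, with all orbits on vectors of length prime to $r$. Then one of the following holds:
\begin{enumerate}
\item[$(1)$] $L$ is transitive on the nonzero vectors;
\item[$(2)$] $L\le\Gamma(r^n)$;
\item[$(3)$] $r=2$, and $L$ is $\mathrm M_{23}$, or $\mathrm A_c$ or $\mathrm S_c$ with $c$ of the form $2^j-2$ or $2^j-1$;
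\item[$(4)$] $r^n=3^4$ and $\SL_2(5)\unlhd L$, or $r^n=3^5$ and $L$ has a normal subgroup $\PSL_2(11)$ or $\mathrm M_{11}$.
\end{enumerate}
\end{lemma}

The last lemma of this section is standard.

\begin{lemma}\label{form}
\begin{enumerate}
\item[$(1)$] Let $X/N$ be abelian and let $\lambda$ be an $X$-invariant linear character of $N$. Let $Z/N$ be the radical of the alternating form $(xN,yN)\mapsto\lambda([x,y])$. The members of $\Irr(X|\lambda)$ have degree $|X:Z|^{1/2}$. An automorphism of $X$ that stabilizes $N$ and fixes all of them acts trivially on $Z/N$.
\item[$(2)$] The order of an irreducible cyclic subgroup of $\mathrm{Sp}_n(r)$ divides $r^{n/2}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The members of $\Irr(X|\lambda)$ are fully ramified over $Z$ and correspond bijectively to the extensions of $\lambda$ to $Z$. These extensions are permuted regularly by $\Irr(Z/N)$, which gives (1). For (2) see \cite[II.9.23]{Huppert}.
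\end{proof}

\section{Prime graphs of solvable groups}\label{sec3}

Throughout this section $G$ is solvable. The main step towards Theorem~B is to show that $G/F(G)$ has a normal Hall $\pi_i$-subgroup for every $i$.

\begin{lemma}\label{centralize}
Let $p\in\rho(G)$, and let $q\ne p$ be a prime such that $pq$ divides no member of $\cd(G)$. If $Y$ is a minimal normal subgroup of $G$ with $Y\cap D_p=1$, then $q\nmid|G:C_G(Y)|$.
\end{lemma}

\begin{proof}
After factoring out a suitable subgroup of $D_p$, we may assume that $A=D_p$ is minimal normal. Write $G=B\rtimes H$ as in Lemma~\ref{witness} and fix $1\ne\lambda\in\Irr(A)$. Then $H_\lambda$ contains a Sylow $q$-subgroup $Q$ of $H$ as a normal subgroup. The nilpotent normal subgroup $B$ centralizes $A$ and $Y$.

Let $\eta\in\Irr(Y)$. The characters of $G$ above $\lambda\times\eta$ have degree divisible by $p$, so the inertia group $B(H_\lambda\cap H_\eta)$ has index prime to $q$. Hence $Q\le H_\eta$. As $\eta$ is arbitrary, $BQ$ centralizes $Y$.
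\end{proof}

\begin{lemma}\label{closed}
Let $V$ be a minimal normal subgroup of $G/\Phi(G)$, of order a power of the prime $r$. Suppose that $t$ divides $|G:C_G(V)|$ and that $s$ is a non-neighbor of $t$. Then either $s$ divides $|G:C_G(V)|$, or $s=r$ and $G$ has a normal Sylow $r$-subgroup.
\end{lemma}

\begin{proof}
Suppose that $s\nmid|G:C_G(V)|$. Let $N=O_r(\Phi(G))$ and $X=G/N$. Then $V$ is $G$-isomorphic to a minimal normal subgroup $Y$ of $X$ which has a complement $M$. Now $O^{s'}(X)\le C_X(Y)=Y\times C_M(Y)$, so $D_s(X)\le C_M(Y)$ meets $Y$ trivially. Lemma~\ref{centralize} forces $s\notin\rho(X)$. Since $N\le\Phi(G)$, the group $G$ has a normal Sylow $s$-subgroup. This subgroup is nonabelian and its derived subgroup lies in $N$, so $s=r$.
\end{proof}

\begin{lemma}\label{zsig}
Let $r$ be a prime and let $\nu$ be a nonempty set of prime divisors of $n$. Suppose that $m_t=(r^n-1)/(r^{n/t}-1)$ is prime to $t$ for each $t\in\nu$. Then $\prod_{t\in\nu}m_t$ has at least $|\pi(n)|+1$ prime divisors if $|\nu|\ge2$, and at least $|\pi(n)|$ if $\nu$ consists of one odd prime.
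\end{lemma}

\begin{proof}
Let $\mathcal E$ consist of $n$ and the numbers $n/\ell$, where $\ell\in\pi(n)$ and $\nu\ne\{\ell\}$. For $e\in\mathcal E$ there is $t\in\nu$ with $e\nmid n/t$. Then $t\mid e$, and every primitive prime divisor of $r^e-1$ divides $m_t$. Different values of $e$ give different primes, so it remains to consider the exceptions to Zsigmondy's theorem.

If $e=2$ and $r$ is odd, then $t=2$ and $m_2$ is even, which is excluded. Let $(r,e)=(2,6)$. Then $3$ divides $(2^n-1)/(2^{n/3}-1)$, so $3\notin\nu$. Thus $t=2$, $n/2$ is odd and $3\mid m_2$. As $\nu\ne\{2\}$, we have $n\ne6$, so $2\notin\mathcal E$. We may therefore assign the prime $3$ to $e=6$.
\end{proof}

From now on assume the hypothesis of Theorem~B. A \emph{pair} means one of the sets $\pi_i$, and $p^*$ denotes the other member of the pair containing $p$. Let $V$ be a minimal normal subgroup of $G/\Phi(G)$, of order $r^n$, and put
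\[K=G/C_G(V),\qquad W=\Irr(V).\]
Since $V\rtimes K$ is a quotient of $G$, we have $|K:K_\lambda|\beta(1)\in\cd(G)$ for $\lambda\in W$ and $\beta\in\Irr(K_\lambda)$.

Call $q\in\pi(K)$ \emph{exceptional} if $q^*=r$ and $G$ has a normal Sylow $r$-subgroup. There is at most one exceptional prime, and if there is one then $r\nmid|K|$. By Lemma~\ref{closed}, the other primes in $\pi(K)$ form a union of pairs. Consequently:
\begin{equation}\label{orbit}
\parbox{0.8\textwidth}{if a non-exceptional prime $s\in\pi(K)$ divides the length of every $K$-orbit on $W-\{1\}$, then $(K,W)$ satisfies $\NN_{s^*}$.}
\end{equation}

\begin{lemma}\label{semilinear}
Suppose that $(K,W)$ satisfies $\NN_t$ for some prime $t$. Then $\pi(K)$ contains exactly one pair. If $q$ is exceptional, then the Sylow $q$-subgroup of $K$ is central.
\end{lemma}

\begin{proof}
If $t=3$ and $|W|=9$, then $r\in\pi(K)\subseteq\{2,3\}$, so no prime is exceptional and we are done. By Lemma~\ref{Nt}(4) we may assume that $K\le\Gamma(r^n)$. Let $K_0$ be the subgroup of field multiplications in $K$. It is cyclic, normal and fixed-point-free, and $K/K_0$ is cyclic of order dividing $n$.

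Whenever $\NN_t$ holds, $t\nmid|K_0|$. A Sylow $t$-subgroup $T$ then embeds in the Galois group and fixes a nonzero vector, so $|C_W(T)|=r^{n/|T|}$. As $K_0T\unlhd K$, we obtain
\begin{equation}\label{nt}
|[K_0,T]|=n_t(K)=\frac{r^n-1}{r^{n/|T|}-1}.
\end{equation}
In particular $|[K_0,T]|>r^{n/2}$. So $[K_0,T]$ lies in no proper subfield and acts irreducibly, and $C_K(K_0)=K_0$. A faithful linear character of $K_0$ therefore induces irreducibly to $K$, and the primes dividing $|K:K_0|$ are pairwise adjacent. Hence every pair in $\pi(K)$ meets $\pi(K_0)$.

Let $\nu$ be the set of primes $s^*$, where $s\in\pi(K_0)$ is not exceptional, and let $k=|\nu|$. By \eqref{orbit}, $\NN_t$ holds for each $t\in\nu$. Thus $\nu\cap\pi(K_0)=\emptyset$, and $\pi(K)$ contains exactly $k$ pairs. Also $k\ge1$, since $|\pi(K)|\ge2$. Let $\mu$ be the set of prime divisors of $\prod_{t\in\nu}n_t(K)$. By \eqref{nt}, $\mu\subseteq\pi(K_0)$, so $\mu$ contains at most $k$ non-exceptional primes. Moreover, Lemma~\ref{zsig} applies to $\nu$ and bounds $|\mu|$ from below. If an exceptional prime exists, then $r\nmid|K|$, and all primes in $\nu$ are odd by Lemma~\ref{Nt}(3).

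\smallskip
\textbf{Case 1.} $\mu$ contains no exceptional prime.

Then $|\mu|\le k$, and Lemma~\ref{zsig} gives $k=1$, say $\nu=\{t\}$. If $q$ is exceptional, the same lemma shows that $n$ is a power of $t$, so $K=K_0T$. Since $q\nmid|[K_0,T]|$, the Sylow $q$-subgroup of $K$ is central.

\smallskip
\textbf{Case 2.} The exceptional prime $q$ divides $n_t(K)$ for some $t\in\nu$.

We derive a contradiction. Write $G=P\rtimes H$, where $P$ is the nonabelian normal Sylow $r$-subgroup. Passing to a quotient, we may assume that $H$ acts faithfully on $P$ and that $P'$ is minimal normal in $G$. The only non-adjacencies we shall use are $r\nsim q$ and $t\nsim t^*$. Write $P/\Phi(P)=V\times V_1$ as an $H$-module.

Fix $1\ne\lambda\in W$. As $t^*$ divides $|H:H_\lambda|$, the group $H_\lambda$ contains a Sylow $t$-subgroup $T_1$ of $H$ as a normal subgroup. For every $\eta\in\Irr(V_1)$ the index of $H_\lambda\cap H_\eta$ is divisible by $t^*$, hence prime to $t$, so $T_1$ fixes $\eta$. Thus $O^{t'}(H)$ centralizes $V_1$. It therefore acts faithfully on $V$ and maps isomorphically onto $O^{t'}(K)=[K_0,T]T$.

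Let $L\unlhd H$ be the subgroup of $O^{t'}(H)$ corresponding to $[K_0,T]$, and let $Q=O_q(L)\ne1$. Then $[P/\Phi(P),Q]=V$, and no Sylow $t$-subgroup of $H$ centralizes $Q$. Since $Q\unlhd H$ and $r\nsim q$, the group $Q$ fixes every nonlinear character in $\Irr(P)$.

Choose $1\ne\alpha\in\Irr(P')$. Then $Q$ fixes $\alpha$ and the alternating form $\alpha([x,y])$ on $P/\Phi(P)$. By Lemma~\ref{form}(1) the radical of this form lies in $C_{P/\Phi(P)}(Q)=V_1$, and $V_1$ is orthogonal to $V$. So the form is nondegenerate on $V$, and $n$ is even. Thus $|\pi(n)|\ge k+1$, while $|\mu|\le k+1$. Lemma~\ref{zsig} forces $k=1$, so $L$ is a $\{q,t^*\}$-group.

If $t^*$ divided $|H:H_\alpha|$, then by Lemma~\ref{witness} the group $H_\alpha$ would contain a Sylow $t$-subgroup of $H$ as a normal subgroup. That subgroup would centralize $Q\unlhd H_\alpha$, which is impossible. Hence the normal Sylow $t^*$-subgroup of $L$ fixes $\alpha$, and so does $L$. Now $L$ is an irreducible cyclic subgroup of $\mathrm{Sp}(V)$, so $|L|\le r^{n/2}+1$ by Lemma~\ref{form}(2). This contradicts \eqref{nt}, because $|T|\ge3$.
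\end{proof}

\begin{lemma}\label{noN}
Suppose that $K\neq1$ and that $(K,W)$ satisfies $\NN_t$ for no prime $t$. Then there is an exceptional prime $q$, and $K$ is a $q$-group.
\end{lemma}

\begin{proof}
Each prime dividing $|F(K)|$ divides the length of every orbit on $W-\{1\}$. By \eqref{orbit}, $Q=F(K)$ is a $q$-group with $q$ exceptional. As $r\nsim q$, Lemma~\ref{witness}(a), applied to a quotient of $G$, shows that the Sylow $q$-subgroups of $G$ are abelian. So $Q$ is an abelian Sylow subgroup of $K$.

Suppose that $K\ne Q$. Then $\rho(K)=\pi(K)-\{q\}$ is a union of pairs, so $K$ itself satisfies the hypothesis of Theorem~B. Choose a noncentral minimal normal subgroup $U\le Q$ of $K$. By coprime action, $U$ is $K$-isomorphic to a minimal normal subgroup of $K/\Phi(K)$. No prime is exceptional for $K$ and $U$, as $q\notin\rho(K)$. Put $\overline K=K/C_K(U)$. By \eqref{orbit} applied to $K$ and a prime divisor of $|F(\overline K)|$, the pair $(\overline K,\Irr(U))$ satisfies $\NN_t$ for some $t$. By Lemma~\ref{semilinear}, $\pi(\overline K)=\{t,t^*\}$. So $t^*$ divides $n_t(\overline K)$.

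Choose $\lambda\ne1$ in a homogeneous component of the $U$-module $W$. Then $U_\lambda$ has index $q$ in $U$, say $U_\lambda=\ker\omega$ with $\omega\in\Irr(U)$. Let $\overline T$ be the unique Sylow $t$-subgroup of $\overline K$ that fixes $\omega$. Since $K_\lambda$ normalizes $U_\lambda$, it stabilizes $\langle\omega\rangle$ and so normalizes $\overline T$. Hence $t^*$ divides $|K:K_\lambda|$. Therefore $K_\lambda$ contains a Sylow $t$-subgroup $T$ of $K$ as a normal subgroup.

The image of $T$ in $\overline K$ normalizes $\overline T$, so it equals $\overline T$. Thus $T$ centralizes $U/U_\lambda$. Also $[T,U_\lambda]\le T\cap U_\lambda=1$. So $T$ centralizes $U$, contradicting $\overline T\neq1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~B]
We may assume that $m\ge2$. Let $F=F(G)$. By Gasch\"utz's theorem, $G/F$ embeds in the direct product of the groups $K=G/C_G(V)$ considered above. By Lemmas~\ref{semilinear} and \ref{noN}, each of these has a normal Hall $\pi_i$-subgroup for every $i$. So $G/F$ has a normal Hall $\pi_i$-subgroup $N_i/F$. For $\pi_i=\{p,p^*\}$ put $E_i=D_pD_{p^*}$.

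\smallskip
\textbf{Claim 1.} $E_i\cap E_j=1$ for $i\ne j$.

Let $F_{ij}$ be the product of the groups $O_\ell(G)'$ with $\ell\notin\pi_i\cup\pi_j$. For $p\in\pi_i\cup\pi_j$ we have $D_p(N_iN_j)=D_p$. Also $D_p\not\le F_{ij}$, because $F_{ij}$ is a $p'$-subgroup of $\Phi(G)$. Hence $\rho(N_iN_j/F_{ij})=\pi_i\cup\pi_j$. By Lemma~\ref{known}(2),
\begin{equation}\label{two}
N_iN_j/F_{ij}=X_i\times X_j,\qquad \rho(X_i)=\pi_i,\quad\rho(X_j)=\pi_j .
\end{equation}
The images of $E_i$ and $E_j$ are $X_i'$ and $X_j'$, so $E_i\cap E_j\le F_{ij}$.

If $O_\ell(G)'\ne1$ and $\ell\notin\pi_i$, then $\ell\in\pi_k$ for some $k\ne i$. We get $E_i\cap O_\ell(G)'\le E_i\cap E_k\le F_{ik}$, and $F_{ik}$ is an $\ell'$-group. So $E_i\cap O_\ell(G)'=1$. It follows that $E_i\cap F_{ij}=1$, which proves the claim.

\smallskip
\textbf{Claim 2.} $G'=E_1\times\dots\times E_m$.

The $E_i$ commute pairwise by Claim~1. Their product is $G'$, since the quotient by it has an empty prime graph. Suppose that the product is not direct. Take a minimal set $I$ of indices such that the multiplication map from the external direct product of the $E_i$, $i\in I$, to $G$ has a kernel $Z\ne1$. By minimality each projection is injective on $Z$, so the images $Z_i\le E_i$ are $G$-isomorphic.

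Take $i\ne j$ in $I$ and use \eqref{two}. The preimage of $X_i$ centralizes $Z_j$, since $E_j\cap F_{ij}=1$. Hence it centralizes $Z_i$. So $Z_i$ embeds in $Z(X_i)\cap X_i'$. This is a $\pi_i$-group, because the other Sylow subgroups of $X_i$ are abelian. By symmetry $Z$ is also a $\pi_j$-group, a contradiction.

\smallskip
Now let $Y_i=G/\prod_{j\ne i}E_j$, so that $\rho(Y_i)\subseteq\pi_i$. By Claim~2 we may regard $G$ as a subgroup of $Y=Y_1\times\dots\times Y_m$ containing $Y'$. The group $Y_i$ has an abelian normal Hall $\pi_i'$-subgroup $A$, with a complement $C$, say. Then $Y_i=[A,C]C\times C_A(C)$, and the abelianization of the first factor is a $\pi_i$-group.

Redistributing the Sylow subgroups of the abelian factors $C_A(C)$, we write $Y=W_1\times\dots\times W_m$, where $\rho(W_i)\subseteq\pi_i$ and the indices $|W_i:W_i'|$ are pairwise coprime. As $Y'\le G$, the group $G$ is the direct product of the subgroups $G_i=G\cap W_i\unlhd W_i$. Finally $\rho(G_i)\subseteq\pi_i$, and equality holds since these sets cover $\rho(G)$.
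\end{proof}

\begin{corollary}\label{solvreg}
If $G$ is solvable and $\Delta(G)$ is regular and not complete, then $G$ is as in Theorem~A$(1)$. In particular, $\oD(G)$ is $1$-regular.
\end{corollary}

\begin{proof}
By Lemma~\ref{known}(1), $\oD(G)$ is a regular bipartite graph of positive valency. So it has a perfect matching, and Theorem~B applies.
\end{proof}

\section{Prime graphs of nonsolvable groups}\label{sec4}

Until the proof of Theorem~A, $G$ is a nonsolvable group such that $\Delta(G)$ has no complete vertex. Let $R$ be the solvable radical, and put
\[\oG=G/R,\qquad \tau=\rho(G)-\pi(\oG).\]
Note that $\rho(\oG)=\pi(\oG)$.

Let $q\in\tau$. Then $D_q\le R$. Choose a chief factor $A=D_q/N$ of $G$ and write $G/N=B\rtimes H$ as in Lemma~\ref{witness}. The quotient of $H$ by its solvable radical is isomorphic to $\oG$. Let $W=\Irr(A)$, an $r$-group, and let $L=(H/C_H(W))^\infty$. Let $\nu(q)$ be the set of primes that divide none of the numbers
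\begin{equation}\label{numbers}
|H:H_\lambda|\,\beta(1)\qquad(1\ne\lambda\in W,\ \beta\in\Irr(H_\lambda)).
\end{equation}
Each of these numbers divides a degree of $G$ that is a multiple of $q$. So every non-neighbor of $q$ lies in $\nu(q)$.

\begin{lemma}\label{cross}
Suppose that $t\in\nu(q)$ divides the order of a nonabelian composition factor of $G$. Then $(L,W)$ satisfies $\NN_t$, and $t\ne r$. In particular, $2\notin\nu(q)$.
\end{lemma}

\begin{proof}
Each $H_\lambda$ with $\lambda\neq1$ contains a Sylow $t$-subgroup of $H$ as an abelian normal subgroup. So $C_H(W)$ has an abelian normal Sylow $t$-subgroup, and the composition factor in question occurs in $L$. Thus $(L,W)$ satisfies $\NN_t$, and $L$ has abelian Sylow $t$-subgroups. By Lemma~\ref{Nt}(2), $L$ is irreducible and primitive.

Suppose that $t=r$. Then $r\ne q$, so we are in case (b) of Lemma~\ref{witness}. Hence $H/C_H(W)$ has an abelian normal Sylow $q$-subgroup $Q$ with $C_W(Q)=1$, and $q$ divides $|W|-1$. By primitivity $Q$ is cyclic, so the perfect group $L$ centralizes it. A perfect group has no nontrivial central Sylow subgroup, so $q\nmid|L|$.

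Now apply Lemma~\ref{exceptional} to $L$. In cases (1) and (4), every prime divisor of $|W|-1$ divides $|L|$. In case (2), $L$ is solvable. In case (3), the perfect group $L$ has nonabelian Sylow $2$-subgroups. All cases are impossible, so $t\ne r$. The last assertion follows from Lemma~\ref{Nt}(3).
\end{proof}

Thus $2$ is adjacent to every prime in $\tau$. Fix a non-neighbor $y$ of $2$; it lies in $\pi(\oG)$.

\begin{lemma}\label{almostsimple}
The group $\oG$ is almost simple.
\end{lemma}

\begin{proof}
The socle of $\oG$ has trivial centralizer, so $y$ divides $|\oG:C_{\oG}(M_1)|$ for some minimal normal subgroup $M_1$. Choose $\theta\in\Irr(M_1)$ for the prime $y$ as in Lemma~\ref{almost}(3). If $M_2$ were another minimal normal subgroup and $\phi\in\Irr(M_2)$ had even degree, the characters above $\theta\times\phi$ would have degree divisible by $2y$. So $M_1$ is the socle. It is simple by Lemma~\ref{almost}(3), since $\Delta(\oG)$ is not complete.
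\end{proof}

Let $S=M/R$ be the socle of $\oG$.

\begin{lemma}\label{key}
Suppose that $t\in\pi(S)$ has a non-neighbor $q\in\tau$.
\begin{enumerate}
\item[$(1)$] $y$ does not divide $n_t(S)$.
\item[$(2)$] If $n_t(S)$ is even, then a Sylow $y$-subgroup of $\oG$ centralizes a Sylow $t$-subgroup of $S$.
\item[$(3)$] $S\not\cong\SL_2(2^a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $t\in\nu(q)$, and $t$ is odd by Lemma~\ref{cross}. Each $H_\lambda$ with $\lambda\ne1$ normalizes a Sylow $t$-subgroup of $H$. So all the numbers \eqref{numbers} are divisible by $n_t(H)$, hence by $n_t(S)$.

If $y\mid n_t(S)$, these numbers are odd, so $2\in\nu(q)$, contrary to Lemma~\ref{cross}. If $n_t(S)$ is even, then $y\in\nu(q)$. In that case $H_\lambda$ contains a Sylow $y$-subgroup and a Sylow $t$-subgroup of $H$ as abelian normal subgroups, and these centralize each other. This proves (1) and (2).

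Suppose that $S\cong\SL_2(z)$ with $z=2^a$. By Lemmas~\ref{cross} and \ref{Nt}(5), the solvable radical of $L$ is cyclic, hence central, and $L/Z(L)\cong S$. The normalizer of a Sylow $t$-subgroup of $S$ is dihedral of order $2(z\pm1)$. So $n_t(L)=n_t(S)=z(z\mp1)/2$ is even. As this number is $1$ modulo $r$, the prime $r$ is odd.

If $z=4$, then $(t,n_t(S))$ is $(3,10)$ or $(5,6)$, which forces $r=t$, contrary to Lemma~\ref{cross}. If $z>4$, the Schur multiplier is trivial, so $L\cong S$ contains a four-group. This four-group has a common eigenvector in $W$, so it normalizes the Sylow $t$-subgroup fixing that vector. But $4\nmid2(z\pm1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~C]
Suppose that $S$ is neither $\mathrm J_1$ nor $\PSL_2(z)$. A prime $t\in\pi(S)$ that is complete in $\Delta(\oG)$ must have a non-neighbor in $\tau$, so Lemma~\ref{key} applies to it. We go through the cases of Lemma~\ref{simple}.

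In case (3) we have $\pi(\oG)=\pi(S)$, so $5$ is complete in $\Delta(\oG)$. The number $n_5(S)$ is $396$, $336$ or $2016$, respectively \cite{Atlas}. It is divisible by $y$, contrary to Lemma~\ref{key}(1).

In case (4), let $e=3a$, $6a$ or $a$, respectively, and let $t$ be a primitive prime divisor of $2^e-1$. Then $t\mid c$, so $t$ is complete in $\Delta(\oG)$ by Lemma~\ref{almost}(1). A Sylow $t$-subgroup $T$ of $S$ lies in a cyclic torus $C$ of order $c$ in the group of inner-diagonal automorphisms. We have $4\nmid|N_S(T)|$, so $n_t(S)$ is even. By Lemma~\ref{key}(2), some element of order $y$ in $\oG$ centralizes $T$. The elements of odd order in $N_{\Aut(S)}(T)$ lie in $C\rtimes\langle\varphi\rangle$, where $\varphi$ has order $e$ and acts on $C$ by squaring. By the choice of $t$, the group $\langle\varphi\rangle$ acts faithfully on $T$. Hence $y\mid c$, and so $y\sim2$, a contradiction.

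In cases (1) and (2), the vertex $2$ is complete in $\Delta(S)$, so $y\nmid|S|$. By Lemma~\ref{almost}(1), $S$ is of Lie type in characteristic $2$ and has a field automorphism of order $y$. So we are in case (1), and by the same lemma every odd $t\in\pi(S)$ is complete in $\Delta(\oG)$. By the Borel--Tits theorem \cite[Section~3.1]{GLS}, a Sylow $2$-subgroup of $S$ normalizes no nontrivial subgroup of odd order. Thus $n_t(S)$ is even for all these $t$.

Let $Y$ be a Sylow $y$-subgroup of $\oG$. Lemma~\ref{key}(2) shows that $|S:C_S(Y)|$ is a power of $2$. So $S=C_S(Y)U$, where $U$ is a $Y$-invariant Sylow $2$-subgroup of $S$. Then $[S,Y]=[U,Y]$ is a normal $2$-subgroup of $S$. Hence $Y$ centralizes $S$, the final contradiction.
\end{proof}

We now assume in addition that $\Delta(G)$ is regular, so that $\oD(G)$ is $d$-regular for some $d\ge1$. Put $\sigma=\pi(G/M)$.

\begin{lemma}\label{J1}
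$S\not\cong\mathrm J_1$.
\end{lemma}

\begin{proof}
Suppose that $S\cong\mathrm J_1$, so that $G=M$. We use the data in \cite{Atlas}. The non-edges of $\Delta(S)$ are $\{2,11\}$ and those between $\{3,5\}$ and $\{7,11,19\}$. So $11$ is the only non-neighbor of $2$, and $d=1$. For $t\in\{3,5,7,19\}$ we have $11\mid n_t(S)$, so $t$ has no non-neighbor in $\tau$ by Lemma~\ref{key}(1). Hence $\oD(G)$ matches $2$ with $11$, and $\{3,5\}$ with $\{7,19\}$ in some order.

Suppose that $\theta\in\Irr(R)$ is not $G$-invariant, and let $X/R$ be a maximal subgroup of $S$ containing $G_\theta/R$. Then $|G:X|\psi(1)\in\cd(G)$ for all $\psi\in\Irr(X|\theta)$. In particular $|G:X|$ is divisible neither by $22$ nor by $3\cdot7\cdot19$. This leaves the groups $\PSL_2(11)$, $2^3{:}7{:}3$ and $2\times\mathrm A_5$ for $X/R$, with indices $2\cdot7\cdot19$, $5\cdot11\cdot19$ and $7\cdot11\cdot19$.

Each of these indices involves one prime from each of the three matched pairs. So every prime divisor of $\psi(1)/\theta(1)$ divides both $|G:X|$ and $|X:R|$. In the last two cases $\psi(1)=\theta(1)$ for all $\psi$, which forces $X/R$ to be abelian, a contradiction. In the first case $\psi(1)/\theta(1)$ is always a power of $2$. As $\PSL_2(11)$ has no proper subgroup of $2$-power index, $\theta$ is $X$-invariant. But then $\psi(1)/\theta(1)=12$ for some $\psi$, again a contradiction.

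So every $\theta\in\Irr(R)$ is $G$-invariant. It extends to $G$, since $S$ has trivial Schur multiplier. Thus $\cd(G)=\cd(R\times S)$. A prime in $\rho(R)\cap\pi(S)$ would be a complete vertex, so there is none. Then $3$ has three non-neighbors, contrary to $d=1$.
\end{proof}

\begin{lemma}\label{odd}
$S\not\cong\PSL_2(z)$ for odd $z>5$.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $z$ be a power of the prime $u$. The prime $2$ is adjacent to all other primes in $\pi(z^2-1)\cup\sigma\cup\tau$, by Lemmas~\ref{almost}(2) and \ref{cross}. So $y=u$ and $d=1$, and $u$ is adjacent to every vertex other than $2$.

Let $t$ be an odd prime dividing $z^2-1$. Then $u\mid n_t(S)$, so $t$ is adjacent to all primes in $\tau$ by Lemma~\ref{key}(1). It is also adjacent to $u$, to $2$ and to the other primes in $\sigma$. Its non-neighbor must therefore be an odd prime dividing $z^2-1$. So there are odd primes $p_+\mid z+1$ and $p_-\mid z-1$ with $p_+\nsim p_-$. In particular $z\ge11$.

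\smallskip
\textbf{Claim.} Every $\theta\in\Irr(R)$ is $M$-invariant.

Suppose that $J=M_\theta/R$ is a proper subgroup of $S$. Let $\mathcal D$ be the set of numbers $\psi(1)/\theta(1)$ with $\psi\in\Irr(M_\theta|\theta)$. For $e\in\mathcal D$, the number $|S:J|e$ is divisible neither by $2u$ nor by $p_+p_-$. Recall that $\theta$ extends to the preimage of a Sylow $p$-subgroup of $J$ if that subgroup is cyclic, or if some $e\in\mathcal D$ is prime to $p$. If this happens for all $p$, then $\theta$ extends to $M_\theta$ by \cite[Corollary~11.31]{Isaacs}, and $\mathcal D=\cd(J)$.

Assume first that $J$ contains a Sylow $u$-subgroup $U$ of $S$. Then $J=U\rtimes C$ with $C$ cyclic and fixed-point-free on $U$, and $2p_+$ divides $|S:J|$. So $p_-$ divides $|C|$, and the members of $\mathcal D$ are prime to $up_-$. Hence $\theta$ extends, and $|C|\in\cd(J)=\mathcal D$, a contradiction.

So $u$ divides $|S:J|$. Then $J$ contains a Sylow $2$-subgroup of $S$, and all members of $\mathcal D$ are odd. By Dickson's list, either $J$ has a normal subgroup $\PSL_2(z_0)$ with $z_0\ge5$ odd, or $J$ is dihedral, $\mathrm A_4$ or $\mathrm S_4$. The Schur cover of $\PSL_2(z_0)$ has a character of even degree above every linear character of its center (see \cite{Atlas} for $z_0=9$). So the first case cannot occur.

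In the second case the Sylow subgroups of odd order are cyclic, so $\mathcal D=\cd(J)$. Thus $J$ is a four-group or $\mathrm A_4$. But $J$ contains a Sylow $p_+$-subgroup or a Sylow $p_-$-subgroup of $S$. So $J\cong\mathrm A_4$, one of $p_\pm$ is $3\in\mathcal D$, and the other divides $|S:J|$. This contradiction proves the claim.

\smallskip
The Schur cover of $S$ is $\SL_2(z)$. By the claim, every degree of $G$ has the form $\theta(1)ef$, with $\theta\in\Irr(R)$, $e\in\cd(\SL_2(z))$ and $f$ dividing $|G:M|$. Also $\theta(1)(z-1)\in\cd(M)$ for every $\theta$. Since $u\nsim2$ and $p_+\nsim p_-$, neither $u$ nor $p_+$ divides $\theta(1)$. By Lemma~\ref{almost}(2), neither of them divides $f$. As $up_+\nmid e$, we get $u\nsim p_+$, contrary to $d=1$.
\end{proof}

\begin{theorem}\label{nonsolvreg}
If $G$ is nonsolvable and $\Delta(G)$ is regular and not complete, then $G$ is as in Theorem~A$(2)$.
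\end{theorem}

\begin{proof}
There is no complete vertex, so the preceding results apply. Since $\PSL_2(5)\cong\SL_2(4)$, they give $S\cong\SL_2(z)$ with $z=2^a\ge4$. By Lemma~\ref{key}(3), no prime in $\pi(S)$ has a non-neighbor in $\tau$. Put $\pi_\pm=\pi(z\pm1)$. If $a\ge3$, Lemma~\ref{almost}(2) shows that
\begin{equation}\label{pm}
\text{the non-neighbors of a prime in $\pi_\pm$ lie in $\{2\}\cup\pi_\mp$.}
\end{equation}

\smallskip
\textbf{Claim 1.} If $a\ge3$, then $2$ is adjacent to no prime in $\pi_+\cup\pi_-$.

Let $K=G^\infty$ and $N=K\cap R$, so that $K/N\cong S$.

Assume first that $N=1$. Then $M=K\times R$. The characters of $K$ of degree $z\pm1$ that correspond to faithful characters of the tori of order $z\mp1$ are fixed by no nontrivial field automorphism. Hence $(z\pm1)\theta(1)|G:M|\in\cd(G)$ for all $\theta\in\Irr(R)$. So each prime in $\omega=\rho(R)\cup\sigma$ is adjacent to all other primes in $\pi_+\cup\pi_-\cup\sigma$. As $2$ is not complete, $2\notin\omega$.

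Let $t\in\pi_+\cup\pi_-$. If $t\in\omega$, then $2$ is the only possible non-neighbor of $t$, so $t\nsim2$. If $t\notin\omega$, then again $t\nsim2$, because every degree of $G$ is the product of a member of $\cd(S)$ and an $\omega$-number.

Assume now that $N\ne1$. Let $V=N/N_1$ be a chief factor of $K$ and put $X=K/N_1$. As $S$ has trivial Schur multiplier, it acts nontrivially on $V$. Let $U$ be a Sylow $2$-subgroup of $S$; it is elementary abelian of order $z$. It has a common eigenvector $\lambda\ne1$ in $\Irr(V)$, which is fixed by a subgroup of index at most $2$ in $U$. By Dickson's list, the proper subgroup $J=S_\lambda$ lies in $N_S(U)$. So $J=(J\cap U)\rtimes C$, where $|C|$ divides $z-1$, and $z+1$ divides $|S:J|$.

We show that each $p\in\pi_-$ is adjacent to all primes in $\pi_+$. This is clear if $p$ divides $|S:J|$, so suppose that it does not. Then $p$ divides $|C|$. Since $C$ is fixed-point-free on $U$ and $\gcd(z-1,z/2-1)=1$, we have $U\le J$. Let $\widetilde U$ be the preimage of $U$ in $X$, and consider the $C$-invariant form on $U$ given by Lemma~\ref{form}(1).

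If the radical is nontrivial, the Sylow $p$-subgroup of $C$ acts nontrivially on it, and so moves some member of $\Irr(\widetilde U|\lambda)$. Then $p(z+1)$ divides a degree of $X$, as required. If the radical is trivial, all members of $\Irr(\widetilde U|\lambda)$ have even degree. Also $|C|\ne z-1$, by Lemma~\ref{form}(2). For a prime $s$ dividing $(z-1)/|C|$, the number $2s(z+1)$ then divides a degree of $X$. By \eqref{pm}, $s$ is a complete vertex, which is impossible.

Thus all primes in $\pi_+\cup\pi_-$ are pairwise adjacent. None of them is complete, so Claim~1 follows from \eqref{pm}.

\smallskip
\textbf{Claim 2.} $z\in\{4,8\}$, $d=2$, and $\pi(S)$ spans a triangle in $\oD(G)$.

If $z=4$, then $\pi(\oG)=\{2,3,5\}$ is a union of components of $\oD(G)$. A regular graph of positive valency on three vertices is a triangle. If $a\ge3$, then Claim~1 and \eqref{pm} give
\[|\pi_+|+|\pi_-|\le d\le1+\min\{|\pi_+|,|\pi_-|\}.\]
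So $|\pi_\pm|=1$ and $d=2$, and $\pi(S)$ spans a triangle in $\oD(G)$. One of $z\pm1$ is then a power of $3$, which forces $z=8$.

\smallskip
By Claim~2 and Lemma~\ref{known}(3), $G^\infty$ is isomorphic to $S$ or to $\SL_2(5)$. The groups $\SL_2(5)$ and $\mathrm S_5$ have a character of degree $6$, and $\Aut(\SL_2(8))$ has one of degree $21$. Hence $G^\infty\cong S\cong\oG$, and $G\cong S\times R$. A prime in $\rho(R)\cap\pi(S)$ would be complete, so $\oD(G)$ is the disjoint union of a triangle and $\oD(R)$. If $R$ were nonabelian, $\oD(R)$ would be $2$-regular, contrary to Corollary~\ref{solvreg}. So $R$ is abelian.
\end{proof}

\begin{proof}[\bf Proof of Theorem~A]
If $\Delta(G)$ is regular and not complete, apply Corollary~\ref{solvreg} or Theorem~\ref{nonsolvreg}. Conversely, the degrees of a direct product are the products of the degrees of its factors. Together with $\cd(\SL_2(4))=\{1,3,4,5\}$ and $\cd(\SL_2(8))=\{1,7,8,9\}$, this shows that the groups in (1) and (2) have the stated graphs. A group $G_i$ with $|\rho(G_i)|=2$ is solvable, by the Ito--Michler theorem and Burnside's $p^aq^b$ theorem.
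\end{proof}

\section{Examples}\label{sec5}

All the graphs allowed by Theorem~A occur. Let $p$ and $q$ be primes with $q\mid p-1$. Let a group of order $q$ act on the extraspecial group of order $p^3$ and exponent $p$, with eigenvalues $\zeta,\zeta^{-1}\neq1$ on the Frattini quotient. The semidirect product has degree set $\{1,p,q\}$. By Dirichlet's theorem there are infinitely many disjoint pairs $\{p,q\}$ of this kind, and direct products give every cocktail party graph, as in \cite{TV}. Complete graphs arise from nilpotent groups. So, for $k\ge1$, the $k$-regular prime graphs are exactly $K_{k+1}$ and, when $k$ is even, the cocktail party graph on $k+2$ vertices.

Both alternatives in Theorem~C are needed, since neither $\Delta(\mathrm J_1)$ nor any $\Delta(\PSL_2(z))$ has a complete vertex. The group $\mathrm J_1$ also shows that solvability cannot be dropped from Theorem~B: its vertices split into the non-adjacent pairs $\{2,11\}$, $\{3,7\}$ and $\{5,19\}$.

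Finally, let $G$ be a nonabelian solvable group and let $w$ be the largest size of a clique in $\Delta(G)$. It is shown in \cite{ACDKP} that $|\rho(G)|\le2w$. By K\"onig's theorem, equality holds exactly when the bipartite graph $\oD(G)$ has a perfect matching. Hence, by Theorem~B, the groups attaining this bound are precisely those in Theorem~A(1).

\begin{thebibliography}{99}

\bibitem{ACDKP} Z. Akhlaghi, C. Casolo, S. Dolfi, K. Khedri and E. Pacifici, On the character degree graph of solvable groups, Proc. Amer. Math. Soc. 146 (2018), 1505--1513.

\bibitem{ACDPS} Z. Akhlaghi, C. Casolo, S. Dolfi, E. Pacifici and L. Sanus, On the character degree graph of finite groups, Ann. Mat. Pura Appl. 198 (2019), 1595--1614.

\bibitem{Casolo} C. Casolo, Some linear actions of finite groups with $q'$-orbits, J. Group Theory 13 (2010), 503--534.

\bibitem{CDPS} C. Casolo, S. Dolfi, E. Pacifici and L. Sanus, Groups whose character degree graph has diameter three, Israel J. Math. 215 (2016), 523--558.

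\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DKP} S. Dolfi, K. Khedri and E. Pacifici, Groups whose degree graph has three independent vertices, J. Algebra 512 (2018), 66--80.

\bibitem{DPSS} S. Dolfi, E. Pacifici, L. Sanus and V. Sotomayor, Non-solvable groups whose character degree graph has a cut-vertex.~I, Vietnam J. Math. 51 (2023), 731--753.

\bibitem{EKM} M. Ebrahimi, M. Khatami and Z. Mirzaei, Regular character-graphs whose eigenvalues are greater than or equal to $-2$, arXiv:2107.05837.

\bibitem{GLPST} M. Giudici, M. W. Liebeck, C. E. Praeger, J. Saxl and P. H. Tiep, Arithmetic results on orbits of linear groups, Trans. Amer. Math. Soc. 368 (2016), 2415--2467.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

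\bibitem{GLL} Q. Guo, W. Liu and L. Lu, 5-Regular prime graphs of finite nonsolvable groups, J. Group Theory, doi:10.1515/jgth-2023-0041.

\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{KO} D. M. Kasyoki and P. O. Oleche, 4-Regular prime graphs of nonsolvable groups, arXiv:1901.03492.

\bibitem{Lewis01} M. L. Lewis, Solvable groups whose degree graphs have two connected components, J. Group Theory 4 (2001), 255--275.

\bibitem{Lewis08} M. L. Lewis, An overview of graphs associated with character degrees and conjugacy class sizes in finite groups, Rocky Mountain J. Math. 38 (2008), 175--211.

\bibitem{LM} M. L. Lewis and Q. Meng, Square character degree graphs yield direct products, J. Algebra 349 (2012), 185--200.

\bibitem{MZ} C. P. Morresi Zuccari, Regular character degree graphs, J. Algebra 411 (2014), 215--224.

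\bibitem{Palfy2} P. P. P\'alfy, On the character degree graph of solvable groups II: disconnected graphs, Studia Sci. Math. Hungar. 38 (2001), 339--355.

\bibitem{SAK} Z. Sayanjali, Z. Akhlaghi and B. Khosravi, On the regularity of character degree graphs, Bull. Aust. Math. Soc. 100 (2019), 428--433.

\bibitem{TV} H. P. Tong-Viet, Finite groups whose prime graphs are regular, J. Algebra 397 (2014), 18--31.

\bibitem{White09} D. L. White, Degree graphs of simple groups, Rocky Mountain J. Math. 39 (2009), 1713--1739.

\bibitem{Zhang} J. Zhang, On a problem by Huppert, Acta Sci. Natur. Univ. Pekinensis 34 (1998), 143--150.

\end{thebibliography}

\end{document}
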